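\documentclass{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\MPl}{M_{\rm Pl}}
\title{WIMPy Baryogenesis without a Mass Window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Baryogenesis from WIMP annihilation usually needs a new heavy annihilation product whose mass lies within a factor of two of the dark matter mass $m$. The asymmetry then depends exponentially on the ratio of the two masses. We show that this requirement can be removed, without a resonance and without changing the thermal history. The dark matter semi-annihilates into a light singlet fermion, and $CP$ is violated by interference with dark matter self-scattering. A discrete symmetry forces all washout, apart from a negligible multi-loop remainder, to fall as $e^{-2m/T}$. This is as fast as inverse annihilation allows. We solve the Boltzmann equations analytically and find $Y_B\simeq 2.3\,F\sin\phi\,\sqrt{m/\MPl}$, where $\phi$ is a $CP$ phase and $F$ is a function of ratios of rates, typically $0.01$--$0.05$ in magnitude. The annihilation cross section enters only through a logarithm, and no mass ratio appears in an exponent. A renormalizable model with $m=3$ TeV and order-one couplings gives both observed abundances.
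\end{abstract}

\tableofcontents

\section{Introduction}

Cui, Randall and Shuve showed that the annihilations which fix the abundance of a weakly interacting massive particle (WIMP) can also create the baryon asymmetry \cite{CRS}. The surviving asymmetry is roughly the $CP$ asymmetry per annihilation times the WIMP abundance at the moment washout stops. The difficulty is that the rescattering needed for $CP$ violation is itself a washout process. In \cite{CRS} it is turned off by a new heavy annihilation product $\psi$, with
\begin{equation}\label{eq:window}
m\lesssim m_\psi\lesssim 2m ,
\end{equation}
where $m$ is the WIMP mass. Washout then falls as $e^{-m_\psi/T}$, so the asymmetry is exponentially sensitive to $m/m_\psi$, a ratio that the theory does not fix. The estimates of \cite{CRS} span seven orders of magnitude, with the observed value near the top.

Later work has relaxed this condition in several ways. The lower edge of the window can be moved to about $m/2$ \cite{BJU}. The heavy product need not decay to a sterile sector \cite{BCJRU}, its width can supply the absorptive phase \cite{KS}, and it can be a neutral Majorana fermion \cite{RR}. The survey in \cite{BCJRU} found serious obstacles to each alternative to a heavy product that it examined. Massless products were obtained in \cite{DDKZ}, with benchmarks placed on an $s$-channel pole and a washout term linear in the dark matter density. A nearby pole also weakens washout in \cite{LZ}. Alternatively, a long-lived partner can restart annihilation after washout has ended \cite{HSS}.

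We present a mechanism that needs neither a new heavy product, nor a pole, nor a second annihilation era. The dark matter $X$ is a complex multiplet with a single mass. It semi-annihilates into itself and a light singlet lepton $N$. The Sakharov conditions are met as follows:
\begin{enumerate}
\item \emph{Lepton number violation:} both $XX\to XN$ and $\bar X\bar X\to XN$ occur, so no lepton number can be assigned to $X$. Sphalerons convert the resulting asymmetry into baryons.
\item \emph{$CP$ violation:} these two reactions interfere through the self-scattering $XX\leftrightarrow\bar X\bar X$.
\item \emph{Departure from equilibrium:} the $X$ density lags behind its equilibrium value, as for any WIMP.
\end{enumerate}
Each of these reactions has at least three dark matter legs. However it is crossed, two of them lie on the same side, so it needs an energy $2m$. This gives our central result: \emph{washout ends at about twice the temperature of WIMP freeze-out, whatever the other masses are, and the baryon asymmetry is a coefficient depending on ratios of couplings times $\sqrt{m/\MPl}$.} In the models of \cite{CRS} washout is this strongly suppressed only as $m_\psi\to2m$, where the annihilation rate and the $CP$ asymmetry both vanish.

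Several ingredients come from earlier work. Semi-annihilation was studied in \cite{DT}, and it occurs in non-Abelian and $Z_7$ dark sectors \cite{ABP,BPYZ}. Ghosh, Ghosh and Mukhopadhyay generated a \emph{dark matter} asymmetry from semi-annihilation \cite{GGM1}, and from the interplay of $XX\to\bar X\bar X$ with ordinary annihilation \cite{GGM2}. The unitarity constraints on the first scenario were analyzed in \cite{BMZ}, which left the link to the visible asymmetry open. The transfer of an asymmetry through a light singlet follows \cite{RR}, and lepton number violation by four units was used for leptogenesis in \cite{Heeck}. To our knowledge, the suppression of washout by a selection rule on dark matter legs, the reactions that make it compatible with $CP$ violation, and the resulting formula for the baryon asymmetry are new.

In Section \ref{sec:general} we identify the required reactions and solve their Boltzmann equations. In Section \ref{sec:model} we construct a model and compute its rates. We discuss signals in Section \ref{sec:signals} and conclude in Section \ref{sec:concl}. All numbers below come from evaluating closed-form expressions.

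\section{General Analysis}\label{sec:general}

We first ask which reactions can create an asymmetry if charge violation always involves three or more dark matter legs. At leading order there is only one possibility. We then compute the asymmetry that it produces.

\subsection{$CP$ Violation and Washout}\label{sec:triangle}

Let $Y$ be the total dark matter number per unit entropy, $x=m/T$, and $z=Y/Y^{\rm eq}$. We assume kinetic equilibrium, and chemical equilibrium for all light species. A state $i$ containing $k_i$ dark matter particles is then overpopulated by a factor $z_i=z^{k_i}$.

We use the standard consequences of unitarity and $CPT$ \cite{NW,BBPV}. Write the $S$-matrix as $1+i\mathcal T$, with $\mathcal T=K+\frac i2K^2+\dots$ and $K$ Hermitian. At leading order,
\begin{equation}\label{eq:unitarity}
|\mathcal T_{ji}|^2-|\mathcal T_{ij}|^2=-2\sum_k{\rm Im}\left(K_{ij}K_{jk}K_{ki}\right).
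\end{equation}
The summand is cyclic, and states of equal energy have equal Boltzmann weights. Each triple of states therefore contributes the same amount $J$ to the three differences
\begin{equation}
\gamma_{i\to j}-\gamma_{j\to i},\qquad \gamma_{j\to k}-\gamma_{k\to j},\qquad \gamma_{k\to i}-\gamma_{i\to k},
\end{equation}
where $\gamma$ denotes an equilibrium reaction density. The $CP$-odd part of the net flow from $i$ to $j$ is $J(z_i+z_j)/2$.

Consider a charge $q$ that is odd under $CP$. By $CPT$ the conjugate triple has both $J$ and $q$ reversed, so it produces the same charge. The total production rate per unit volume is
\begin{equation}\label{eq:det}
J\sum_{\rm cyclic}(q_j-q_i)(z_i+z_j)=
J\det\begin{pmatrix}1&1&1\\ z_i&z_j&z_k\\ q_i&q_j&q_k\end{pmatrix}.
\end{equation}

Now require that the dark matter is stable and that every amplitude with at most two dark matter legs conserves $q$. States with three or more dark matter particles are too rare to matter, which leaves four cases:
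\begin{enumerate}
\item Two of the states contain at most one dark matter particle each. Stability forces them to contain the same number, and they also have the same $q$. Two columns of (\ref{eq:det}) coincide.
\item The states contain $(2,2,0)$ dark matter particles. All three charges are equal, so (\ref{eq:det}) vanishes.
\item They contain $(2,2,2)$. All three $z_i$ are equal, so (\ref{eq:det}) vanishes.
\item They contain $(2,2,1)$. The source is $J(z^2-z)(q_j-q_i)$, where $i$ and $j$ are the two pairs.
\end{enumerate}
Only the last case works. \emph{Two dark matter pairs of different charge must scatter into each other and semi-annihilate into a common final state.} A single $Z_3$ species is not enough, since it has only one pair that can reach a given semi-annihilation final state.

We therefore take the triple
\begin{equation}
A=XX,\qquad C=\bar X\bar X,\qquad D=XN ,
\end{equation}
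with multiplet indices suppressed. Let $Q$ be the number of $X$ minus the number of $\bar X$. Let $\ell=L-B$ be the charge carried by the Standard Model fields and $N$, with $\ell(N)=1$. With $J=\gamma_{A\to C}-\gamma_{C\to A}$, equation (\ref{eq:det}) gives a source $-4J(z^2-z)$ for $Q$ and none for $\ell$. The asymmetry is thus created in the dark matter, and semi-annihilation passes it to the leptons.

\subsection{Boltzmann Equations and Solutions}\label{sec:boltzmann}

The three vertices and their crossings give the reactions in Table \ref{tab:reactions}. We also allow ordinary annihilation.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
Density & Reactions & $\Delta Q$ & $\Delta\ell$\\ \hline
$\gamma_1$ & $XX\to XN$,\quad $X\bar X\to\bar XN$ & $-1$ & $+1$\\
$\gamma_3$ & $\bar X\bar X\to XN$ & $+3$ & $+1$\\
$\gamma_4$ & $A\to C$ & $-4$ & $0$\\
$\gamma_0$ & $X\bar X\to$ light particles & $0$ & $0$\\ \hline
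\end{tabular}
\caption{$CP$-even equilibrium reaction densities, summed over the multiplet. The conjugates of the first three rows are counted separately and have the same densities.}\label{tab:reactions}
\end{center}
\end{table}

Let $\delta$ and $\nu$ be the $CP$-odd chemical potentials of $X$ and $N$, divided by $T$. Then $Y_Q=Y\delta$ and $Y_\ell=\chi\nu/s$, where $s$ is the entropy density and $\chi\sim T^3$ is the susceptibility of the plasma. To first order in the asymmetries, the net flows in the first three rows are $\gamma_1(\delta-\nu)$, $-\gamma_3(3\delta+\nu)$ and $4\gamma_4\delta$. Adding the conjugate reactions gives
\begin{align}
s\dot Y&=-2(\gamma_1+\gamma_3)(z^2-z)-2\gamma_0(z^2-1),\label{eq:BY}\\
s\dot Y_Q&=-4J(z^2-z)-2\gamma_1(\delta-\nu)-6\gamma_3(3\delta+\nu)-32\gamma_4\delta,\label{eq:BQ}\\
s\dot Y_\ell&=2\gamma_1(\delta-\nu)-2\gamma_3(3\delta+\nu).\label{eq:BL}
\end{align}
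We have set $z=1$ in the terms proportional to $\delta$ and $\nu$, which we justify below. We have also dropped the back-reaction on $Y$, which is of second order in $CP$ violation.

Equation (\ref{eq:BY}) describes an ordinary thermal relic with
\begin{equation}\label{eq:sigma}
\langle\sigma v\rangle=2(\gamma_0+\gamma_1+\gamma_3)/n^2 ,
\end{equation}
where $n=sY^{\rm eq}$. For TeV masses it freezes out at $x_{\rm f}\approx27$. The observed abundance requires $\langle\sigma v\rangle\approx2.2\times10^{-26}\,{\rm cm^3/s}$ \cite{SDB}.

It is convenient to define
\begin{equation}
\gamma_{\rm a}=\gamma_1+\gamma_3+2\gamma_0,\qquad \Sigma=\gamma_1+9\gamma_3+16\gamma_4 .
\end{equation}
Well before freeze-out, (\ref{eq:BY}) gives $z-1=-s\dot Y/2\gamma_{\rm a}\ll1$. The dark asymmetry relaxes at the rate $2\Sigma/n$, which is then much faster than the rate $xH$ at which the coefficients change, $H$ being the Hubble rate. We may therefore set the right side of (\ref{eq:BQ}) to zero:
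\begin{equation}
\delta=\frac{-2J(z-1)+(\gamma_1-3\gamma_3)\nu}{\Sigma}.
\end{equation}
Substituting into (\ref{eq:BL}) leaves a single equation,
\begin{equation}\label{eq:single}
\dot Y_\ell=-\epsilon\,\dot Y-\frac{2W}{\chi}\,Y_\ell ,
\end{equation}
where
\begin{equation}\label{eq:epsW}
\epsilon=\frac{2J(3\gamma_3-\gamma_1)}{\gamma_{\rm a}\Sigma},\qquad
W=\gamma_1+\gamma_3-\frac{(\gamma_1-3\gamma_3)^2}{\Sigma}
=\frac{16\left[\gamma_1\gamma_3+\gamma_4(\gamma_1+\gamma_3)\right]}{\Sigma}.
\end{equation}
As a check, $W$ vanishes if only one of $\gamma_1$, $\gamma_3$, $\gamma_4$ is present. This is required, since a lepton number is then conserved.

The solution of (\ref{eq:single}) is
\begin{equation}\label{eq:quad}
Y_\ell(x)=-\int^x dx'\,\epsilon\,\frac{dY}{dx'}\,e^{\tau(x)-\tau(x')},\qquad
\tau(x)=\int_x^\infty\frac{dx'}{x'}\,\frac{2W}{\chi H}.
\end{equation}
Every term in $W$ is proportional to $n^2\propto e^{-2x}$, so $\tau=W/(\chi Hx)$ up to relative corrections of order $1/x$. We define the end of washout, $x_{\rm w}$, by
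\begin{equation}\label{eq:xw}
W=\chi Hx ,
\end{equation}
and write $Y_{\rm w}=Y^{\rm eq}(x_{\rm w})$. The integral is dominated by $|x'-x_{\rm w}|\lesssim1$. In this range $\epsilon$ is constant and $\tau=u^2$, with $u=Y/Y_{\rm w}$, again up to $\mathcal O(1/x_{\rm w})$. Hence
\begin{equation}\label{eq:erfc}
Y_\ell(x)=\epsilon\,Y_{\rm w}\,e^{u^2}\!\int_u^\infty du'\,e^{-u'^2}
\;\xrightarrow{\;u\to0\;}\;\frac{\sqrt\pi}{2}\,\epsilon\,Y_{\rm w}.
\end{equation}
Any asymmetry present at $x\sim1$ is erased.

We can now check the approximations. The parameters controlling $z-1$ and the elimination of $\delta$ are $xHn/\gamma_{\rm a}$ and $xHn/\Sigma$. Since $W\le\gamma_{\rm a}$ and $W\le\Sigma$, both are at most $n/\chi$ at $x_{\rm w}$. This is about $10^{-5}$ in our model. They reach unity only near $x_{\rm f}$, when the dark matter left to annihilate is about $10^{-5}\,Y_{\rm w}$.

\subsection{Estimate of the Baryon Asymmetry}\label{sec:estimate}

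Let $K$ be the common size of the $s$-wave amplitudes. Omitting powers of $x$, we have $\gamma_i\sim K^2n^2/m^2$ and $J\sim K^3n^2/m^2$. Equations (\ref{eq:epsW}) and (\ref{eq:xw}) then give
\begin{equation}
\epsilon\sim K,\qquad
Y_{\rm w}=\frac{\sqrt{\chi Hx}}{s}\sqrt{\frac{n^2}{W}}\sim\frac1K\sqrt{\frac{m}{\MPl}} .
\end{equation}
The amplitude cancels in the product. Weaker couplings give less $CP$ violation, but they end washout earlier, when proportionally more dark matter remains. Thus
\begin{equation}
Y_B\propto\sqrt{m/\MPl},
\end{equation}
which is $10^{-8}$ at the TeV scale. WIMP freeze-out is fixed by a rate proportional to $e^{-x}$ and washout by one proportional to $e^{-2x}$, so $x_{\rm w}\approx x_{\rm f}/2$. The exponent cannot be improved, because the inverse of a lepton-producing annihilation is always present and also falls as $e^{-2x}$.

\section{WIMP Semi-Annihilation to Leptons}\label{sec:model}

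\subsection{Model Overview}

We now give a renormalizable model in which a symmetry enforces the assumptions of Section \ref{sec:general}.

\subsubsection{Field content and Lagrangian}\label{sec:fields}

The dark matter consists of three Dirac fermions $X_a$, with $a$ defined modulo 3. They carry $Z_7$ charges $q_a=(1,2,4)$, so that $q_{a+1}=2q_a$ and $q_1+q_2+q_3=0$ modulo 7. A $Z_3$ permutes them cyclically and makes their masses equal. Together these symmetries form the group $T_7=Z_7\rtimes Z_3$, under which $X$ is a complex triplet. We add two scalar triplets $S_{\alpha a}$, $\alpha=1,2$, of mass $M_\alpha>2m$, and a Dirac fermion $N$ of mass $M_N\ll m$. All new fields are gauge singlets. Finally we impose a $Z_4$, with the charges in Table \ref{tab:charges}.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
 & $X$ & $S_\alpha$ & $N$ & Standard Model\\ \hline
$T_7$ & $\mathbf 3$ & $\mathbf 3$ & $\mathbf 1$ & $\mathbf 1$\\
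$Z_4$ charge & $1$ & $2$ & $1$ & $L-B$\\ \hline
\end{tabular}
\caption{Representations and additive $Z_4$ charges.}\label{tab:charges}
\end{center}
\end{table}

The states
\begin{equation}
A_a=X_{a-1}X_{a-1},\qquad C_a=\bar X_{a+1}\bar X_{a+2},\qquad D_a=X_aN
\end{equation}
all have the quantum numbers of $S_{\alpha a}$. The Yukawa interactions are
\begin{align}\label{eq:L}
\mathcal L\supset{}&\sum_{\alpha,a}S_{\alpha a}^\dagger\left[\frac{\lambda_{A\alpha}}{2}\,\overline{X^c_{a-1}}\,i\gamma_5X_{a-1}
+\lambda_{C\alpha}\,\overline{X_{a+1}}\,i\gamma_5X^c_{a+2}
+\lambda_{D\alpha}\,\overline{X_a^c}P_RN\right]\nonumber\\
&-\sum_f y_f\,\overline{L_f}\,\tilde HP_RN+{\rm h.c.}
\end{align}
The symmetries also allow the same bilinears without $\gamma_5$. We omit them for simplicity, as they would change only the values of the rates. We couple only $N_R$ to the dark sector. This choice is protected by a chiral symmetry of $N_L$ that is broken softly by $M_N$. The scalars have no expectation values, and their quartic couplings do not enter the tree-level rates.

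The symmetry implies a selection rule for reactions among $X$ and the light fields. A single $X$ leg is forbidden by $Z_7$, so $X$ is stable. The charges $\{1,2,4\}$ of $X$ and $\{6,5,3\}$ of $\bar X$ are disjoint, so a reaction with two legs has $\Delta Q=0$. The $Z_4$ requires $\Delta Q+\Delta\ell=0$ modulo 4. Therefore, to all orders,
\begin{equation}\label{eq:rule}
\text{at most two dark matter legs}\quad\Longrightarrow\quad\Delta Q=0,\quad\Delta\ell\in4\mathbb Z .
\end{equation}
In particular, $XN\to X\bar N$ and $XN\to\bar X\bar N$ are forbidden. Such reactions would have given washout proportional to $e^{-x}$. We return to $|\Delta\ell|=4$ in Section \ref{sec:washout}.

\subsubsection{Asymmetry generation}\label{sec:rates}

We work at leading order in the couplings and in $1/x$, and neglect $M_N$. Scalar exchange gives the effective couplings
\begin{equation}
G_{ji}(p^2)=\sum_\alpha\frac{\lambda^*_{j\alpha}\lambda_{i\alpha}}{M_\alpha^2-p^2},\qquad i,j\in\{A,C,D\}.
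\end{equation}
In a semi-annihilation at rest, $N$ has energy $3m/4$ and the outgoing $X$ has $E=5m/4$. The $s$-channel invariant is $4m^2$, and both crossed invariants equal $-m^2/2$. We will need
\begin{gather}
G_1=G_{DA}(4m^2),\qquad G_1'=G_{DA}(-m^2/2),\qquad G_4=G_{AC}(4m^2),\nonumber\\
G_3=G_{CD}(4m^2)-\tfrac14G_{CD}(-m^2/2),\qquad G_0=G_{DD}(-m^2).
\end{gather}

The spin sums of the squared bilinears are $8m^2$ for a pseudoscalar pair at rest and $3m^2$ for an outgoing $XN$ pair. For a pseudoscalar vertex in a crossed channel the sum is $-2p^2$. For an incoming $X$ and an outgoing $N$ it is $2mE_N$. These determine every entry of Table \ref{tab:amps} except the third. The crossed diagrams for $A\to C$ vanish at threshold.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
Reaction & $\sum_{\rm spins}|\mathcal M|^2/m^4$ & Phase space $\Phi$ & $\gamma/\gamma_*$\\ \hline
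$A_a\to D_a$ & $24|G_1|^2$ & $3/32\pi$ & $8|G_1|^2$\\
$X_{a-1}\bar X_a\to\bar X_{a-1}N$ & $\frac32|G_1'|^2$ & $3/32\pi$ & $|G_1'|^2$\\
$C_a\to D_a$ & $24|G_3|^2$ & $3/32\pi$ & $16|G_3|^2$\\
$A_a\to C_a$ & $64|G_4|^2$ & $\beta/8\pi$ & $\frac{256}{9}\bar\beta|G_4|^2$\\
$X_a\bar X_a\to N\bar N$ & $4|G_0|^2$ & $1/8\pi$ & $\frac{32}{9}|G_0|^2$\\ \hline
\end{tabular}
\caption{Threshold amplitudes, and reaction densities summed over $a$. Here $\beta$ is the center-of-mass velocity of $X$, with thermal average $\bar\beta=2/\sqrt{\pi x}$. The first two rows add to $\gamma_1$. The others are $\gamma_3$, $\gamma_4$ and $\gamma_0$.}\label{tab:amps}
\end{center}
\end{table}

The reaction $C_a\to D_a$ has three diagrams, one for each member of the scalar triplet. We evaluate its conjugate in the Dirac representation, writing $(\xi,\xi')=\xi^Ti\sigma_2\xi'$ for two-spinors. Let $\xi,\xi'$ describe the incoming particles and $\zeta$ the outgoing singlet. Let $\psi_\pm$ be the upper and lower components of the outgoing dark matter spinor. The diagrams differ by cyclic permutations of three fermions, so they add with the same sign:
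\begin{equation}
\mathcal M\propto G_s\,(\psi_++\psi_-,\zeta)(\xi,\xi')+G_t\left[(\xi,\zeta)(\xi',\psi_+)+(\xi',\zeta)(\psi_+,\xi)\right].
\end{equation}
Here $G_s$ and $G_t$ are the couplings at $4m^2$ and $-m^2/2$. By the Schouten identity the square bracket equals $-(\psi_+,\zeta)(\xi,\xi')$. For the helicity that contributes, $\psi_+$ and $\psi_-$ are parallel, in the ratio $\sqrt{E-m}:\sqrt{E+m}=1:3$. The amplitude is therefore the $s$-channel one with $G_s\to G_s-G_t/4$. This is the combination $G_3$.

Each of the six species has density $n/6$, where $n=12\,(mT/2\pi)^{3/2}e^{-x}$. Summing over $a$, a reaction density is $3(n/6)^2\,\Phi\sum|\mathcal M|^2/16m^2$, with an extra factor $1/2$ for identical initial particles. This gives the last column of Table \ref{tab:amps}, in units of
\begin{equation}
\gamma_*=\frac{3m^2n^2}{4096\pi}.
\end{equation}

All three transitions among $A$, $C$ and $D$ have zero total angular momentum. Their normalized amplitudes are $K_{DA}=G_1w_Aw_D$, $K_{CD}=G_3w_Cw_D$ and $K_{AC}=G_4w_Aw_C$. Each $w^2$ is a spin sum times a phase space and a symmetry factor:
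\begin{equation}
w_A^2=\frac{m^2\beta}{2\pi},\qquad w_C^2=\frac{m^2\beta}{\pi},\qquad w_D^2=\frac{9m^2}{32\pi}.
\end{equation}
In this normalization $\gamma_{i\to j}=n^2\langle\pi|\mathcal T_{ji}|^2/24m^2\beta\rangle$, which reproduces the table. Equation (\ref{eq:unitarity}) then gives the one-loop $CP$ asymmetry,
\begin{equation}\label{eq:J}
J=-\frac{16}{\pi}\,m^2\bar\beta\,\gamma_*\,|G_1G_3G_4|\sin\phi,\qquad \phi=\arg(G_1G_3G_4).
\end{equation}
With one scalar triplet $G_1G_3G_4$ is real, which is why we need two. The only other two-body sectors that contain a dark matter pair, apart from the conjugate ones, are the neutral sector and those of $X_{a-1}\bar X_a\leftrightarrow\bar X_{a-1}N$. Neither gives a source in (\ref{eq:det}).

\subsubsection{Washout}\label{sec:washout}

Two kinds of washout are missing from Table \ref{tab:reactions}. The first involves on-shell scalars. It is suppressed relative to $W$ by $e^{-(M_\alpha-2m)/T}$, which is below $10^{-6}$ for $M_\alpha\ge3m$.

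The second is the set of $|\Delta\ell|=4$ reactions allowed by (\ref{eq:rule}), led by $NN\to\bar N\bar N$. These are suppressed in two ways. A Weyl field has only two components, so a product of four $N_R$ fields needs at least two derivatives, and the operator has dimension eight. The reaction also needs four semi-annihilation vertices, and joining their twelve $X$ lines makes three loops.

To see how large the amplitude may be, take $|\mathcal M|=c\,\hat s^2/m^4$, where $\hat s$ is the squared center-of-mass energy. Then
\begin{equation}
\gamma_{NN\to\bar N\bar N}=\frac14\,\frac{T}{64\pi^4}\int d\hat s\,\sqrt{\hat s}\,\frac{|\mathcal M|^2}{8\pi}\,K_1\!\left(\frac{\sqrt{\hat s}}{T}\right)=4.7\,c^2\,\frac{T^{12}}{m^8}.
\end{equation}
The washout rate is $16\gamma/\chi$. With $\chi$ and $H$ from the next subsection, its time integral after $x_{\rm w}$ is
\begin{equation}
\tau_4\approx0.4\,\frac{c^2\MPl}{x_{\rm w}^7\,m}\approx\left(\frac{c}{3\times10^{-4}}\right)^2
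\end{equation}
for $m=3$ TeV. We have not evaluated the three-loop integral. Power counting gives
\begin{equation}
c\sim\frac{\lambda_D^4\lambda_A^3\lambda_C}{(16\pi^2)^3}\left(\frac{m}{M_1}\right)^4\approx2\times10^{-6}
\end{equation}
at our benchmark, so $\tau_4\sim10^{-4}$. The amplitude would have to exceed this estimate about a hundredfold to matter. The same reaction on a dark matter spectator has one loop fewer. It is smaller still, because it costs a factor $e^{-x}$ and further powers of $T/m$.

\subsubsection{Equilibrium conditions}\label{sec:equil}

We take the Yukawa interactions of $N$ to be in equilibrium for all three flavors, and treat $N$ as relativistic. Let $\mu$ be the chemical potential of the lepton doublets. The Standard Model relations \cite{HT} are $\mu_H=4\mu/7$, $B=-4\mu$ and $L=51\mu/7$, with densities in units of $T^2/6$. The singlet has $\mu_N=\mu+\mu_H=11\mu/7$ and adds $22\mu/7$ to $\ell$. Hence
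\begin{equation}\label{eq:spectators}
\chi=\frac{101}{66}\,T^3,\qquad Y_B=-\frac{28}{101}\,Y_\ell .
\end{equation}
With $g_*=110.25$ and $\MPl=1.22\times10^{19}$ GeV, we have $s=48.4\,T^3$ and $H=17.4\,T^2/\MPl$. The mass of $N$ and the Higgs expectation value shift (\ref{eq:spectators}) at the ten percent level.

Kinetic equilibrium requires the fast products of semi-annihilation to thermalize before they react again. At our benchmark the annihilation rate at $x_{\rm w}$ is $n\langle\sigma v\rangle\approx1.5\times10^{-9}\,T$. The dark matter scatters on $N$ and $\bar N$ of energy $E_N$ with cross section $|G_{DD}(m^2)|^2E_N^2/8\pi$. Its momentum therefore relaxes at the rate
\begin{equation}
\frac{30\,|G_{DD}(m^2)|^2\,T^6}{\pi^3m}\approx10^{-6}\,T .
\end{equation}
The singlet is absorbed by the plasma at a rate of order $10^{-2}y^2T^2/E_N$ \cite{BB}. This is about $10^{-7}\,T$ for $y_\tau=10^{-2}$ and $E_N=3m/4$. Both rates are fast enough. Flavor equilibrium needs only $y_{e,\mu}\gtrsim10^{-5}$.

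\subsection{Results}\label{sec:results}

Combining (\ref{eq:epsW}), (\ref{eq:xw}), (\ref{eq:erfc}), (\ref{eq:J}) and (\ref{eq:spectators}), we obtain
\begin{equation}\label{eq:main}
\boxed{\;Y_B=0.31\,x_{\rm w}^{3/4}\,F\sin\phi\,\sqrt{\frac{m}{\MPl}}\;},\qquad
F=\frac{(3\gamma_3-\gamma_1)\sqrt{\gamma_{A\to D}\,\gamma_3\gamma_4}}{\gamma_{\rm a}\,\Sigma\,\sqrt W}.
\end{equation}
The rates are evaluated at $x_{\rm w}$, which solves
\begin{equation}\label{eq:xwnum}
\frac{e^{2x_{\rm w}}}{x_{\rm w}}=5.1\times10^{-6}\,\frac{m^4W}{\gamma_*}\,\frac{\MPl}{m}.
\end{equation}
For a thermal relic of a few TeV, $x_{\rm w}\approx14.6$ and the prefactor in (\ref{eq:main}) is $2.3$. The function $F$ is unchanged when all rates are rescaled together. Increasing the annihilation cross section a hundredfold in this way raises $x_{\rm w}$ by about $2.4$, and $Y_B$ by only about $12\%$.\\

\noindent\underline{Range of couplings}: Table \ref{tab:F} shows how $F$ responds when the rates differ by a factor of ten. It varies slowly except near its zero at $\gamma_1=3\gamma_3$.

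\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
$\gamma_1:\gamma_3:\gamma_4$ & 1:1:1 & 10:1:1 & 1:10:1 & 1:1:10 & 1:10:10 & 10:1:10 & 10:10:1\\ \hline
$F$ & $0.028$ & $-0.019$ & $0.044$ & $0.013$ & $0.038$ & $-0.011$ & $0.021$\\ \hline
\end{tabular}
\caption{Values of $F$ for $\gamma_0=0$ and $\gamma_{A\to D}=\gamma_1$.}\label{tab:F}
\end{center}
\end{table}

There is also an upper bound. The Cauchy--Schwarz inequality gives
\begin{equation}
\Sigma\sqrt W\ge4\sqrt{\gamma_4}\left[\sqrt{(\gamma_1+\gamma_3)(\gamma_1+9\gamma_3)}+4\sqrt{\gamma_1\gamma_3}\right].
\end{equation}
With $r=\gamma_1/\gamma_3$, $\gamma_{A\to D}\le\gamma_1$ and $\gamma_{\rm a}\ge\gamma_1+\gamma_3$, this implies
\begin{equation}
|F|\le\frac{\sqrt r\,|3-r|}{4(1+r)\left[\sqrt{(1+r)(9+r)}+4\sqrt r\right]}.
\end{equation}
The right side peaks at about $0.051$, near $r=0.2$. For $m=3$ TeV the asymmetry is thus at most $2\times10^{-9}$. The observed value, $8.7\times10^{-11}$, corresponds to $F\sin\phi=2.4\times10^{-3}$. For the entries of Table \ref{tab:F} this means $|\sin\phi|\approx0.05$--$0.2$.\\

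\noindent\underline{A benchmark}: We take $m=3$ TeV, $M_1=9$ TeV, $M_2=24$ TeV, $M_N=150$ GeV, and
\begin{equation}
\lambda_A=(1.5,\;1.5),\qquad\lambda_C=(2.8,\;2i),\qquad\lambda_D=(2.8,\;0).
\end{equation}
The couplings are no larger than those in the leptogenesis benchmarks of \cite{CRS}, and the amplitudes $K_{ji}$ are below about $0.2$. We find
\begin{align}
m^2\,(G_0,\,G_1,\,G_1',\,G_3,\,G_4)&=(0.784,\;0.840,\;0.442,\;1.362,\;0.840+0.050\,i),\\
m^4\,(\gamma_0,\,\gamma_1,\,\gamma_3,\,\gamma_4)/\gamma_*&=(2.19,\;5.84,\;29.7,\;5.94),\\
m^4\,(\gamma_{\rm a},\,\Sigma,\,W)/\gamma_*&=(39.9,\;368,\;16.7).
\end{align}
Equation (\ref{eq:sigma}) gives $\langle\sigma v\rangle=2.3\times10^{-26}\,{\rm cm^3/s}$, the thermal value. Washout ends at $x_{\rm w}=14.6$, or $T=205$ GeV, with $Y_{\rm w}=3.9\times10^{-7}$ and $\epsilon=-9.7\times10^{-4}$. Equivalently, $F=0.044$ and $\sin\phi=0.059$. The asymmetry is
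\begin{equation}
Y_B\approx9\times10^{-11}.
\end{equation}

We expect the neglected thermal and loop corrections to be some tens of percent. They do not threaten the agreement, because $M_2$ enters only $G_4$ and so adjusts $Y_B$ without changing the relic density. For example, $M_2=12$ TeV gives $Y_B\approx4.5\times10^{-10}$.\\

\noindent\underline{Range of masses}: Washout places no lower limit on $M_N$, and the amplitudes have a smooth limit as $M_N\to0$. The scalars lie far from the pole at $2m$, and their masses enter only through powers. The dark matter mass is limited from below by sphaleron decoupling at $T\approx132$ GeV \cite{DRT}. By (\ref{eq:erfc}), the fraction of the final asymmetry present at that time is $e^{u^2}{\rm erfc}\,u$. This exceeds $0.99$ for $m=3$ TeV and is about $0.6$ for $m=2$ TeV. At fixed $M_\alpha/m$ the relic density requires $\lambda\propto\sqrt m$, so the model is perturbative up to several TeV.

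\section{Experimental Constraints and Detection Prospects}\label{sec:signals}

The model has no new charged or colored particles, so the collider limits on $\psi$ discussed in \cite{CRS} do not apply.\\

\noindent\underline{Dark matter detection}: Scattering on nuclei arises only through loops that involve $y_f$ or the coupling of $S$ to the Higgs. Neither coupling enters (\ref{eq:main}), and both can be small. Indirect detection is more promising, since semi-annihilation is $s$-wave and continues today at the thermal rate. Its main product is a singlet of energy $3m/4$, which decays to $W\tau$, $Z\nu$ or $h\nu$. The resulting gamma-ray and neutrino spectra end at $3m/4$, with a small component from $X\bar X\to N\bar N$ extending to $m$. The flux is comparable to that of an ordinary thermal WIMP of the same mass. We have not recast the Galactic Center limits, which depend on the halo profile.\\

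\noindent\underline{The singlet lepton}: The singlet mixes with the active neutrinos by $\theta_f=y_f\,(174\ {\rm GeV})/M_N$. For $y_\tau=10^{-2}$ and $M_N=150$ GeV we have $\theta_\tau^2\approx10^{-4}$, below the bounds of order $10^{-3}$ from precision data \cite{Blennow}. It decays promptly and leaves no dark radiation.\\

\noindent\underline{Neutrino masses}: An exact $Z_4$ forbids Majorana masses. The light neutrinos are then Dirac particles with feebly coupled right-handed partners, as in \cite{Heeck}, and neutrinoless double beta decay does not occur.

\section{Conclusions}\label{sec:concl}

We have shown that baryogenesis from WIMP freeze-out does not require the mass window (\ref{eq:window}), or any new heavy annihilation product. It is enough that lepton number violation involve three dark matter particles. At leading order, unitarity then singles out one source of $CP$ violation: the interference of two semi-annihilation channels through self-scattering. A $T_7\times Z_4$ symmetry realizes this structure with a single dark matter mass.

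Washout is then as strongly Boltzmann suppressed as inverse annihilation, and the asymmetry takes the form (\ref{eq:main}). Its size is set by $\sqrt{m/\MPl}$, with no exponential dependence on a mass ratio. The price is a non-Abelian dark symmetry. The factor $F\sin\phi$ also remains free, so the ratio of baryons to dark matter is not fixed exactly. But for comparable couplings and a sizeable phase, a thermal relic of a few TeV gives $Y_B\sim10^{-10}$--$10^{-9}$.

\end{document}
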